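\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{im}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{A telescoping proof of the deficiency-based parametrization\\ of positive equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnston, M\"uller, and Pantea showed that, in a $V^*$-directed generalized mass-action system with effective deficiency zero, every positive equilibrium is complex balanced for some labeling of the phantom edges. We derive this theorem from one telescoping identity, valid at all positive states, which replaces their argument with polyhedral cones. Together with classical facts, whose proofs we include, this gives a short, self-contained proof of their parametrization of the positive equilibria. When the effective and kinetic deficiencies both vanish, the parametrization is a bijection. We also make two tacit hypotheses of the original statements explicit and show that they are needed.
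\end{abstract}

\section{Introduction}
\label{sec:intro}

The positive equilibria of a mass-action system solve polynomial equations whose coefficients are usually unknown. Deficiency theory describes these solutions in terms of the reaction graph. For a weakly reversible network of deficiency zero, positive equilibria exist and are complex balanced \cite{F,H,HJ}, and they have a monomial parametrization with coefficients given by spanning trees \cite{CDSS}. M\"uller and Regensburger carried this theory over to generalized mass-action systems \cite{MR12,MR14}. Johnston's network translation \cite{J} makes their results available for classical systems that are not weakly reversible.

Johnston, M\"uller, and Pantea \cite{JMP} treated networks in which several vertices share a stoichiometric complex. Such vertices are joined by \emph{phantom edges}, whose labels do not affect the dynamics. Their central result, Theorem~13,\footnote{Statements and numbering refer to the arXiv version of May 2018.} says that, if the \emph{effective deficiency} is zero, then all positive equilibria arise as complex-balanced equilibria when these labels vary. Their Theorem~14, derived from \cite{MR14}, parametrizes the resulting set. The two theorems have since been used in several methods for computing equilibria \cite{JB,HL,VRH}. We know of no proof of Theorem~13 other than the original one.

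That proof rests on an inclusion between polyhedral cones and a second inclusion between their relative interiors \cite[Lemma~12]{JMP}. An equilibrium flux is projected to a quotient graph, the \emph{condensed network}, where the deficiency hypothesis gives one balance equation for each class of vertices. The flux is then lifted back, and balance is checked separately at two types of vertices.

In this paper, we place the condensed network on the vertices of the original graph and fix the phantom labels in advance, at an arbitrary positive state. The vector of net fluxes then telescopes into a combination of condensed edges, and the theorem follows from the definition of deficiency. No cones, projection, lifting, or vertex-by-vertex check are needed.

As an illustration, take the histidine kinase network used in \cite{JMP},
\[
X_1 \xrightarrow{k_1} X_3, \qquad
X_2+X_3 \underset{k_3}{\overset{k_2}{\rightleftarrows}} X_1+X_4, \qquad
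X_4 \xrightarrow{k_4} X_2 .
\]
It has the same differential equations as the following generalized network, in which the complex in parentheses determines the rate of the outgoing edges:
\begin{equation}\label{hk}
\begin{tikzcd}[column sep=large]
1\colon\ X_1+X_2\ \ (X_1) \arrow[r,"k_1"] &
2\colon\ X_2+X_3\ \ (X_2+X_3) \arrow[d,shift left,"k_2"] \\
4\colon\ X_1+X_4\ \ (X_4) \arrow[u,"k_4"] &
3\colon\ X_1+X_4\ \ (X_1+X_4) \arrow[u,shift left,"k_3"] \arrow[l,dashed,"\sigma"]
\end{tikzcd}
\end{equation}
At any positive state $x$, put $\sigma=k_4/x_1$. The phantom edge $3\to4$ and the edge $4\to1$ then carry the same flux $k_4x_4$, so together they act as one edge $3\to1$. What remains is a network of deficiency zero on the vertices $1,2,3$, whose equilibrium fluxes are automatically balanced. The general proof is this observation.

The phantom fluxes are forced by complex balance, so ours agree with those constructed in the proof of \cite[Lemma~12]{JMP}. The monomial ratios in our labels are akin to the kinetic adjustment factors of \cite{J}. The simplification lies in identity~\eqref{telescope} below. For the parametrization step we follow the linear algebra of \cite{MR14,JMP}, and we include the classical proof of the one fact about Laplacians that it requires.

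\medskip

Section~\ref{sec:framework} recalls the definitions. Section~\ref{sec:results} proves Theorems~13 and~14 of \cite{JMP}, which appear here as Theorems~\ref{main} and~\ref{main2}. Read literally, each of the original statements has exceptions. Section~\ref{sec:sharp}, which is not used in the proofs of the theorems, deals with them. Section~\ref{sec:applications} revisits two biochemical examples, and Section~\ref{sec:outlook} lists open questions.

\medskip

Our notational conventions are these:
\begin{itemize}
\item $\ln$ and $\exp$ act on vectors entrywise, $\circ$ is the entrywise product, and $e_i$ is the $i$th unit vector.
\item For a positive vector $v$, a vector $w$, and a matrix $A$, we put $v^w=\prod_i v_i^{w_i}$ and $v^A=\exp(A^T\ln v)$.
\end{itemize}

\section{Mathematical framework}
\label{sec:framework}

All notions in this section come from \cite{MR14,JMP}.

\subsection{Generalized mass-action systems}

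Let $G=(V,E)$ be a directed graph with $m$ vertices and no self-loops. A vertex is a \emph{source} if some edge leaves it. The $\ell$ connected components of $G$ are its \emph{linkage classes}, and $G$ is \emph{weakly reversible} if each of them is strongly connected. The incidence matrix $I_E$ has the column $e_j-e_i$ for each edge $i\to j$. Its image consists of the vectors that sum to zero on every linkage class, so its rank is $m-\ell$.

\begin{dfn}
A \emph{generalized chemical reaction network} (GCRN) $(G,y,\tilde y)$ attaches a stoichiometric complex $y(i)\in\RR^n$ to each vertex and a kinetic complex $\tilde y(i)\in\RR^n$ to each source. With rate constants $k\in\RR^E_{>0}$, it defines the \emph{generalized mass-action system}
\begin{equation}\label{ode}
\dot x=f_k(x)=YA_k\,x^{\tilde Y},
\qquad\text{where}\qquad
A_k\psi=\sum_{i\to j\in E}k_{i\to j}\,\psi_i\,(e_j-e_i).
\end{equation}
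Here $Y$ and $\tilde Y$ are the matrices with columns $y(i)$ and $\tilde y(i)$. The columns of $\tilde Y$ at non-sources play no role and may be set to zero.
\end{dfn}

For a weakly reversible GCRN, let $\tilde S=\im(\tilde YI_E)$ and $\tilde s=\dim\tilde S$. The \emph{kinetic deficiency} is $\tilde\delta=m-\ell-\tilde s$.

\subsection{Phantom edges and sets of equilibria}

The positive equilibria and the complex-balanced equilibria form the sets
\[
X_k=\{x\in\RR^n_{>0}\mid f_k(x)=0\},
\qquad
Z_k=\{x\in\RR^n_{>0}\mid A_k\,x^{\tilde Y}=0\}.
\]
An edge $i\to j$ is \emph{effective} if $y(i)\ne y(j)$ and \emph{phantom} otherwise. Accordingly, we write $E=E^*\cup E^0$ and $k=(k^*,k^0)$. Since $Y(e_j-e_i)=0$ for a phantom edge,
\begin{equation}\label{free}
f_k(x)=YA_{(k^*,\sigma)}\,x^{\tilde Y}
\qquad\text{for every }\sigma\in\RR^{E^0}_{>0}.
\end{equation}
Hence $X_k$ contains the \emph{parametrized set of complex-balanced equilibria}
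\[
\bar Z_k=\bigcup_{\sigma\in\RR^{E^0}_{>0}}Z_{(k^*,\sigma)} .
\]

\subsection{Condensed networks and effective deficiency}

Group the vertices into classes according to their stoichiometric complex. Let $V^*\subseteq V$ contain one representative of each class, and let $\rho(i)\in V^*$ be the representative of $i$. The condensed network has one vertex for each class, and we name this vertex by its representative.

\begin{dfn}\label{def:condensed}
The \emph{condensed network} has vertex set $V^*$, complexes $y|_{V^*}$, and edges $\rho(i)\to\rho(j)$ for $i\to j\in E^*$. The image of its incidence matrix is
\[
W=\Span\{e_{\rho(j)}-e_{\rho(i)}\mid i\to j\in E^*\}\subseteq\RR^{V^*}\subseteq\RR^V .
\]
Its deficiency $\delta'=\dim(\ker Y\cap W)$ is the \emph{effective deficiency} of the GCRN.
\end{dfn}

\subsection{\texorpdfstring{$V^*$}{V*}-directed networks}

\begin{dfn}
A GCRN is \emph{$V^*$-directed} if all effective edges end in $V^*$ and
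\[
E^0=\{\rho(i)\to i\mid i\notin V^*\}.
\]
\end{dfn}

Every system can be put in this form \cite{JMP}. Replace each effective edge $i\to j$ by $i\to\rho(j)$, add the labels of edges that now coincide, and replace $E^0$ by the set above. This changes neither $f_k$ nor $W$.

\section{Main results}
\label{sec:results}

We first show that $X_k=\bar Z_k$ when $\delta'=0$, and then we compute $\bar Z_k$ for weakly reversible networks of any kinetic deficiency.

\subsection{Effective deficiency}

\begin{thm}\label{main}
Let $(G,y,\tilde y)$ be a $V^*$-directed GCRN with $\delta'=0$, and let $k\in\RR^E_{>0}$. If every vertex outside $V^*$ is a source, then $X_k=\bar Z_k$.
\end{thm}

\begin{proof}
For any $x\in\RR^n_{>0}$, label the phantom edges by the positive numbers
\begin{equation}\label{sigma}
\sigma_{\rho(i)\to i}=x^{\tilde y(i)-\tilde y(\rho(i))}\sum_{j:\,i\to j\in E^*}k_{i\to j},
\qquad i\notin V^* .
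\end{equation}
Substituting these labels in~\eqref{ode} gives
\begin{equation}\label{telescope}
A_{(k^*,\sigma)}\,x^{\tilde Y}
=\sum_{i\to j\in E^*}k_{i\to j}\,x^{\tilde y(i)}\,
\big[(e_j-e_i)+(e_i-e_{\rho(i)})\big],
\end{equation}
where the terms $e_i-e_{\rho(i)}$ come from the phantom edges and are zero for $i\in V^*$. Since $j=\rho(j)$, each bracket equals $e_{\rho(j)}-e_{\rho(i)}$, so the vector~\eqref{telescope} lies in $W$. If $x\in X_k$, it also lies in $\ker Y$ by~\eqref{free}, and it is zero because $\delta'=0$. Thus $X_k\subseteq\bar Z_k$. The reverse inclusion follows from~\eqref{free}.
\end{proof}

The condition on sources is not stated in \cite[Theorem~13]{JMP}, but it is used there to make the phantom fluxes positive. It holds in every weakly reversible $V^*$-directed network, since each $i\notin V^*$ has an incoming edge. If it fails, some vertex has positive inflow and no outflow, so $\bar Z_k=\emptyset$. The equality $X_k=\bar Z_k$ is then false whenever a positive equilibrium exists; see Example~\ref{ex:sink}.

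\subsection{Kinetic deficiency}

Let $G$ be weakly reversible. A \emph{tree rooted at $i$} is a spanning subgraph of the linkage class of $i$ in which no edge leaves $i$, exactly one edge leaves each other vertex, and every vertex has a path to $i$. The weight of a subgraph is the product of its edge labels. The \emph{tree constant} $K_i=K_i(k)$ is the total weight of the trees rooted at $i$. It is positive by strong connectivity.

The next lemma is the Markov chain tree theorem. Both the lemma and its proof are classical; for the double count, see \cite[Chapter~6, Lemma~3.1]{FW}.

\begin{lem}\label{tree}
If $G$ is weakly reversible, then $A_k\psi=0$ if and only if $u_i=\psi_i/K_i$ is constant on each linkage class.
\end{lem}

\begin{proof}
Fix $j$, and consider the spanning subgraphs of its linkage class in which every vertex has exactly one outgoing edge and a path to $j$. Each has a unique cycle, which passes through $j$. Each arises exactly once by adding an edge $j\to l$ to a tree rooted at $j$. Each also arises exactly once by adding an edge $i\to j$ to a tree rooted at $i$, the added edge being the cycle edge that enters $j$. Summing weights gives $K_j\sum_{j\to l}k_{j\to l}=\sum_{i\to j}k_{i\to j}K_i$, and therefore
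\[
(A_k\psi)_j=\sum_{i:\,i\to j\in E}k_{i\to j}K_i\,(u_i-u_j).
\]
This vanishes if $u$ is constant on linkage classes. Conversely, let $A_k\psi=0$. If $j$ maximizes $u$ on its linkage class, then so does every $i$ with $i\to j\in E$. By strong connectivity, so does every vertex of the class.
\end{proof}

On the vertex set of each linkage class, choose any tree with arbitrarily oriented edges, not necessarily from $E$. Let $\mathcal E$ be the set of these $m-\ell$ edges, and put\footnote{The text of \cite{JMP} defines $\kappa_{i\to j}=K_i/K_j$. The orientation used here is the one that matches $M$, and it is also used in the histidine kinase example of that paper.}
\[
M=\tilde YI_{\mathcal E},
\qquad
\kappa(k)_{i\to j}=K_j/K_i\quad\text{for } i\to j\in\mathcal E .
\]
As $\im I_{\mathcal E}=\im I_E$, we have $\im M=\tilde S$ and $\dim\ker M=\tilde\delta$. Let the columns of $B$ and $C$ be bases of $\ker M^T$ and $\ker M$, respectively, and let $H$ be any matrix with $M^THM^T=M^T$.

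\begin{thm}\label{main2}
For a weakly reversible GCRN and $k\in\RR^E_{>0}$,
\begin{equation}\label{param}
\bar Z_k=\left\{\kappa(k^*,\sigma)^{H^T}\circ\tau^{B^T}\ \middle|\
\sigma\in\RR^{E^0}_{>0},\ \ \kappa(k^*,\sigma)^C=1,\ \ \tau\in\RR^{n-\tilde s}_{>0}\right\}.
\end{equation}
In particular:
\begin{enumerate}
\item If $\tilde\delta=0$, then $\sigma$ ranges over all of $\RR^{E^0}_{>0}$, and $\bar Z_k\ne\emptyset$.
\item Suppose that $\tilde\delta>0$ and that the equations $\kappa(k)^C=1$ can be solved for the labels of a set $\tilde E^0$ of $\tilde\delta$ phantom edges. That is, they are equivalent to $k_{\tilde E^0}=h(k^*,k_{E^0\setminus\tilde E^0})$ for a function $h\colon\RR^{E\setminus\tilde E^0}_{>0}\to\RR^{\tilde E^0}_{>0}$. Then $\bar Z_k\neq\emptyset$ and
\begin{equation}\label{param2}
\bar Z_k=\left\{\kappa\big(k^*,(\sigma,h(k^*,\sigma))\big)^{H^T}\circ\tau^{B^T}\ \middle|\
\sigma\in\RR^{E^0\setminus\tilde E^0}_{>0},\ \ \tau\in\RR^{n-\tilde s}_{>0}\right\}.
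\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{tree}, $x\in Z_k$ if and only if $x^{\tilde y(j)-\tilde y(i)}=K_j/K_i$ for all $i\to j\in\mathcal E$, that is,
\[
M^T\ln x=\ln\kappa(k).
\]
This linear system is solvable exactly when $\ln\kappa$ is orthogonal to $\ker M$, which means $\kappa^C=1$. In that case $\ln\kappa=M^Tz$ for some $z$, so $M^TH\ln\kappa=M^Tz=\ln\kappa$, and the solution set is $H\ln\kappa+\im B$. Hence
\begin{equation}\label{Zk}
Z_k=\big\{\kappa(k)^{H^T}\circ\tau^{B^T}\mid\tau\in\RR^{n-\tilde s}_{>0}\big\}
\quad\text{if }\kappa(k)^C=1,
\qquad Z_k=\emptyset\quad\text{otherwise}.
\end{equation}
The union over the phantom labels is~\eqref{param}. In statement~1, the matrix $C$ has no columns, so there is no condition on $\sigma$. In statement~2, we substitute the solution $h$ of the condition.
\end{proof}

Combining the two theorems gives the parametrization of all positive equilibria. Formula~\eqref{sigma} shows in addition that no equilibrium is listed twice.

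\begin{cor}\label{bij}
If a GCRN is weakly reversible and $V^*$-directed with $\delta'=\tilde\delta=0$, then
\[
\RR^{E^0}_{>0}\times\RR^{n-\tilde s}_{>0}\to X_k,
\qquad
(\sigma,\tau)\mapsto x=\kappa(k^*,\sigma)^{H^T}\circ\tau^{B^T},
\]
is a bijection for every $k\in\RR^E_{>0}$.
\end{cor}

\begin{proof}
The image is $X_k$ by Theorems~\ref{main} and~\ref{main2}. By~\eqref{Zk}, $x\in Z_{(k^*,\sigma)}$, and balance at a vertex $i\notin V^*$ is precisely equation~\eqref{sigma}. So $x$ determines $\sigma$, and then it determines $\tau$ because $\ker B=\{0\}$.
\end{proof}

\subsection{Sharpness of the hypotheses}
\label{sec:sharp}

The condition on sources cannot be removed from Theorem~\ref{main}.

\begin{exa}\label{ex:sink}
Take the graph $1\rightleftarrows2\to3$ with $y(1)=\tilde y(1)=X_1$ and $y(2)=y(3)=\tilde y(2)=0$. It is $V^*$-directed for $V^*=\{1,2\}$, and $\delta'=0$. The system $\dot x=k_{2\to1}-k_{1\to2}\,x$ has a positive equilibrium. Vertex~$3$ is never balanced, so $\bar Z_k=\emptyset$.
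\end{exa}

Such exceptions are harmless in practice. Deleting all non-sources outside $V^*$ changes neither $f_k$ nor $\delta'$, and Theorem~\ref{main} applies to the network that remains.

In statement~2 of Theorem~\ref{main2}, we took ``solved'' to mean that $h$ gives all solutions. This is what the proof in \cite{JMP} needs for equality in~\eqref{param2}, although the wording there asks only for an ``explicit function'' $h$ that satisfies the equations. We show that the two readings agree for every continuous $h$, and that an arbitrary $h$ does not suffice. The proof adapts the product structure of the toric locus found by Craciun, Jin, and Sorea \cite{CJS}. It uses invariance of domain: a continuous injection from an open subset of $\RR^d$ into $\RR^d$ has open image \cite[Theorem~2B.3]{Hat}.

\begin{pro}\label{branch}
Let the GCRN be weakly reversible, let $\tilde E^0\subseteq E^0$ have $\tilde\delta$ elements, and let $h\colon\RR^{E\setminus\tilde E^0}_{>0}\to\RR^{\tilde E^0}_{>0}$ be continuous. If the graph of $h$ is contained in $\mathcal T=\{k\in\RR^E_{>0}\mid\kappa(k)^C=1\}$, then it equals $\mathcal T$, and so~\eqref{param2} holds.
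\end{pro}

\begin{proof}
For $k\in\mathcal T$, the set $\ln Z_k$ is a coset of $\tilde S^\perp$ by~\eqref{Zk}. It meets $\tilde S$ in a single point $z$, the orthogonal projection of $H\ln\kappa(k)$. Put $w_{i\to j}=k_{i\to j}\exp(\tilde y(i)^Tz)$. The map $k\mapsto(w,z)$ is a homeomorphism
\[
\mathcal T\to(\ker I_E\cap\RR^E_{>0})\times\tilde S,
\]
with inverse $k_{i\to j}=w_{i\to j}\exp(-\tilde y(i)^Tz)$. The target is a convex open subset of a vector space of dimension $(|E|-m+\ell)+\tilde s=|E\setminus\tilde E^0|$. So $\mathcal T$ is connected, and the graph of $h$ is open in $\mathcal T$ by invariance of domain. The graph is also nonempty and, by continuity, closed in $\mathcal T$.
\end{proof}

\begin{exa}
Take the phantom edge $1\to2$ and the effective edges $1\rightleftarrows3$, $1\rightleftarrows4$, $2\to3$, $2\to4$. Give the vertices $1,2,3,4$ the complexes
\[
y=(0,\ 0,\ X_1,\ X_2),\qquad \tilde y=(0,\ 2X_1,\ X_1+X_2,\ X_2).
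\]
The network is weakly reversible and $V^*$-directed for $V^*=\{1,3,4\}$, with $\delta'=0$ and $\tilde\delta=1$. Writing $k_{ij}$ for $k_{i\to j}$, the equilibria are given by
\[
k_{13}+k_{23}x_1^2=k_{31}x_1x_2,\qquad k_{14}+k_{24}x_1^2=k_{41}x_2 .
\]
Eliminating $x_2$ leaves a cubic in $x_1$ whose leading and constant coefficients have opposite signs. Its largest real root $r(k^*)$ is therefore positive. By the proof of Theorem~\ref{main} and by~\eqref{Zk}, the function $h(k^*)=(k_{23}+k_{24})\,r(k^*)^2$ satisfies $\kappa(k^*,h(k^*))^C=1$ for all $k^*$. Since $n=\tilde s=2$, the right side of~\eqref{param2} is a single point. However, for $k_{13}=k_{23}=6$, $k_{14}=11$, and $k_{24}=k_{31}=k_{41}=1$, the cubic has the roots $1,2,3$, and $\bar Z_k=X_k$ has three points.
\end{exa}

\section{Applications}
\label{sec:applications}

Formula~\eqref{sigma} expresses each phantom parameter as a monomial in the concentrations. We apply it to two examples from \cite{JMP}.

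\begin{exa}
The histidine kinase network~\eqref{hk} satisfies the hypotheses of Corollary~\ref{bij} with $V^*=\{1,2,3\}$. Its tree constants are
\[
K=\big(k_2k_4\sigma,\ \ k_1k_4(k_3+\sigma),\ \ k_1k_2k_4,\ \ k_1k_2\sigma\big).
\]
Requiring $(x_1,\,x_2x_3,\,x_1x_4,\,x_4)$ to be proportional to $K$ gives the known parametrization
\[
x_1=\frac{k_4}{\sigma},\qquad x_2=\tau,\qquad
x_3=\frac{k_1k_4(k_3+\sigma)}{k_2\sigma^2\tau},\qquad x_4=\frac{k_1}{\sigma}.
\]
Its inverse is $(\sigma,\tau)=(k_4/x_1,\,x_2)$, in agreement with~\eqref{sigma}.
\end{exa}

\begin{exa}
The translated EnvZ-OmpR network of \cite[Example~18]{JMP} has $\delta'=0$, $\tilde\delta=1$, and one phantom edge. The admissible label of this edge is computed there from the tree constants of a graph with nine vertices. Its value at a positive equilibrium can also be read off directly. Formula~\eqref{sigma} gives $\sigma=k_{12}[XT]/[XD]$, where brackets denote concentrations. Balance at vertices $1$ and $3$ gives $k_1[XD]=k_2[X]$ and $k_3[X]=(k_4+k_5)[XT]$. Hence
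\[
\sigma=\frac{k_1k_3k_{12}}{k_2(k_4+k_5)} .
\]
\end{exa}

\section{Outlook}
\label{sec:outlook}

The effective deficiency zero theorem reduces to the identity $(e_j-e_i)+(e_i-e_{\rho(i)})=e_j-e_{\rho(i)}$, summed over the effective edges. Two questions remain.
\begin{enumerate}
\item Identity~\eqref{telescope} holds for any effective deficiency. At an equilibrium, it confines the vector of net fluxes to the $\delta'$-dimensional space $\ker Y\cap W$. Can this be turned into a useful parametrization when $\delta'=1$?
\item It is asked in \cite{JMP} when the conditions $\kappa(k)^C=1$ can be met by a choice of phantom labels. By Proposition~\ref{branch}, a globally defined continuous solution for $\tilde\delta$ of the labels can exist only if the solution is always unique. Can this property be recognized from the graph and the kinetic complexes?
\end{enumerate}

\begin{thebibliography}{99}

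\bibitem{CDSS} G.~Craciun, A.~Dickenstein, A.~Shiu, and B.~Sturmfels. Toric dynamical systems. \emph{J. Symbolic Comput.} 44 (2009), 1551--1565.

\bibitem{CJS} G.~Craciun, J.~Jin, and M.-\c{S}.~Sorea. The structure of the moduli space of toric dynamical systems of a reaction network. arXiv:2008.11468.

\bibitem{F} M.~Feinberg. Complex balancing in general kinetic systems. \emph{Arch. Ration. Mech. Anal.} 49 (1972), 187--194.

\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 1984.

\bibitem{Hat} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{HL} B.~S.~Hernandez and P.~V.~N.~Lubenia. A decomposition-based approach for deriving positive steady states of a class of chemical reaction networks with non-mass-action kinetics. arXiv:2304.11594.

\bibitem{H} F.~Horn. Necessary and sufficient conditions for complex balancing in chemical kinetics. \emph{Arch. Ration. Mech. Anal.} 49 (1972), 172--186.

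\bibitem{HJ} F.~Horn and R.~Jackson. General mass action kinetics. \emph{Arch. Ration. Mech. Anal.} 47 (1972), 81--116.

\bibitem{J} M.~D.~Johnston. Translated chemical reaction networks. \emph{Bull. Math. Biol.} 76 (2014), 1081--1116. arXiv:1305.5845.

\bibitem{JB} M.~D.~Johnston and E.~Burton. Computing weakly reversible deficiency zero network translations using elementary flux modes. arXiv:1808.09059.

\bibitem{JMP} M.~D.~Johnston, S.~M\"uller, and C.~Pantea. A deficiency-based approach to parametrizing positive equilibria of biochemical reaction systems. \emph{Bull. Math. Biol.} 81 (2019), 1143--1172. arXiv:1805.09295.

\bibitem{MR12} S.~M\"uller and G.~Regensburger. Generalized mass action systems: complex balancing equilibria and sign vectors of the stoichiometric and kinetic-order subspaces. \emph{SIAM J. Appl. Math.} 72 (2012), 1926--1947.

\bibitem{MR14} S.~M\"uller and G.~Regensburger. Generalized mass-action systems and positive solutions of polynomial equations with real and symbolic exponents. In \emph{Computer Algebra in Scientific Computing}, Lecture Notes in Comput. Sci. 8660, Springer, 2014, 302--323. arXiv:1406.6587.

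\bibitem{VRH} E.~J.~V.~Villejo, A.~A.~de los Reyes~V, and B.~S.~Hernandez. CRITERIA: A network decomposition and elementary flux mode translation-based tool for computing equilibria of biochemical systems. arXiv:2604.20683.

\end{thebibliography}

\end{document}
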